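# Diophantine inequalities of fractional degree in fewer variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the asymptotic formula for diagonal inequalities of non-integral degree $\theta>2$ in $\theta^2-\theta+O(\theta^{1/2})$ variables. For almost every $\theta$ we show that $1.09\,\theta^{3/2}+O(\theta)$ variables suffice, and that the expected lower bound holds in $2\lceil\theta\rceil+1$ variables.

## 1. Introduction

Let $\theta>2$ be non-integral, let $\lambda_1,\dots,\lambda_s$ be non-zero reals, and let $\tau>0$. Write $N(P;\nu)$ for the number of integer solutions of
$$|\lambda_1x_1^\theta+\dots+\lambda_sx_s^\theta-\nu|<\tau,\qquad 1\le x_i\le P.$$
For $s>\theta$, let $\mathfrak J$ be the probability density of $\sum\lambda_iU_i^\theta$, where the $U_i$ are independent and uniform on $[0,1]$. It is bounded and continuous, because its Fourier transform is $O((1+|t|)^{-s/\theta})$. The expected asymptotic formula is
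$$N(P;\nu)=\big(2\tau\,\mathfrak J(\nu/P^\theta)+o(1)\big)P^{s-\theta}\quad\text{as }P\to\infty,\text{ uniformly in }\nu\in\mathbb R.\tag{1}$$
When $\nu=0$ and the $\lambda_i$ are not all of one sign, this is the conclusion of Poulias's main theorem [P, Theorem 1.1], with $\mathfrak J(0)=\Omega(s,\theta;\boldsymbol\lambda)>0$. The uniformity in $\nu$ also covers his Theorems 1.2 and 1.3.

### Previous results

For the related equation $\sum\lfloor x_i^\theta\rfloor=N$, Deshouillers [D] proved solubility with $O(\theta\log\theta)$ variables. Arkhipov and Zhitkov [AZ] proved an asymptotic formula with $O(\theta^2\log\theta)$ variables.

For the inequality, Poulias [P] obtained the asymptotic formula when
$$s\ge(\lfloor2\theta\rfloor+1)(\lfloor2\theta\rfloor+2)+1.$$
The best bound I know is due to Bhargava [Bh]. For $\theta>3$, his mean value estimate allows $s\ge\theta^2+9\theta^{3/2}+1$. For $\theta>4$ he sharpens this to
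$$\theta^2+\tfrac13\,2^{11/4}\,\theta^{3/2}+O(\theta).$$
For integer degree $k$, Wooley [W2] needs $k^2-k+O(\sqrt k)$ variables.

### New results

**Theorem 1.** *There is an absolute constant $C$ such that, for every non-integral $\theta>2$, formula (1) holds under either of the conditions*

*(a) $s>\lceil\theta\rceil(\lceil\theta\rceil+1)$;*

*(b) $s\ge\theta^2-\theta+C\sqrt\theta$.*

Part (a) improves the bounds of Poulias and Bhargava for every $\theta$. Part (b) matches the first two terms of Wooley's bound for integer degree. For almost every $\theta$, we can also lower the order of magnitude.

**Theorem 2.** *There is a set $\mathcal E$ of Lebesgue measure zero with the following property. Let $\theta>2$ with $\theta\notin\mathcal E$, and let $2\le d\le r$ be integers with $\theta<d(r-d/2)$. Then (1) holds, for all coefficients and all $\tau$, whenever*
$$s>\tfrac12\,d\,r(r+1).$$
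*In particular, $\frac{4\sqrt6}{9}\theta^{3/2}+O(\theta)$ variables suffice for almost every $\theta$.*

For the last assertion take $d=\lfloor\sqrt{2\theta/3}\rfloor+1$ and $r=2d$. Note that $4\sqrt6/9<1.09$.

**Theorem 3.** *Fix integers $k\ge3$ and $s\ge2k+1$, and fix non-zero $\lambda_1,\dots,\lambda_s$. For almost every $\theta\in(k-1,k)$ and every $\tau>0$,*
$$N(P;\nu)\ge\big(2\tau\,\mathfrak J(\nu/P^\theta)-o(1)\big)P^{s-\theta}\quad\text{uniformly in }\nu.$$

Thus, for almost every $\theta>2$, every large real number lies within $\tau$ of a sum of $2\lceil\theta\rceil+1$ powers $x^\theta$. A counting argument shows that this is false with fewer than $\theta$ summands.

As an example, let $9<\theta<10$. Poulias requires at least $381$ variables, while Theorems 1(a), 2 and 3 require $111$, $43$ and $21$ respectively.

Theorems 2 and 3 do not apply to any specified $\theta$. They differ from metric results such as [SWZ] in that the coefficients are not random.

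### Inputs and notation

We use three deep results, each stated where it is needed:

- decoupling for curves [BDG, GLYZ];
- the small cap estimate in the recent preprint of Jeong and Oh [JO];
- Zahl's Kakeya estimate for plane curves [Z].

The second is used only in Theorem 1(b). Without it, the same proof gives (b) with $\lceil\theta\rceil$ in place of $\theta$.

We write $e(z)=e^{2\pi iz}$. The notation $U\lessapprox V$ means $U\ll_\epsilon X^\epsilon V$ for every $\epsilon>0$. Implied constants may depend on $\theta$ and on other fixed parameters, except in bounds for numbers of variables and for exponents, where they are absolute.

## 2. Reduction to a mean value

This is the standard Davenport–Heilbronn argument. Put $f_i(\alpha)=\sum_{1\le x\le P}e(\lambda_i\alpha x^\theta)$ and fix $K\ge1$.

Selberg's functions [M, Chapter 1] satisfy $\chi^-\le1_{(-\tau,\tau)}\le\chi^+$. Each is at $L^1$-distance $1/K$ from the indicator function, and each has Fourier transform supported in $[-K,K]$. Hence $N(P;\nu)$ lies between the two integrals
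$$\int f_1(\alpha)\cdots f_s(\alpha)\,e(-\alpha\nu)\,\widehat{\chi^\pm}(\alpha)\,d\alpha .$$

Let $\mathfrak M=\{|\alpha|\le P^{1/4-\theta}\}$ and $\mathfrak m=[-K,K]\setminus\mathfrak M$. On $2\mathfrak M$, partial summation gives
$$f_i(\alpha)=Pv(\lambda_i\alpha P^\theta)+O(P^{1/4}),\qquad v(t)=\int_0^1e(tu^\theta)\,du\ll(1+|t|)^{-1/\theta}.$$
Therefore
$$\int_{2\mathfrak M}|f_i|^m\,d\alpha\ll P^{m-\theta}\qquad(m>\theta).\tag{2}$$
For $s>\theta$, dominated convergence and Fourier inversion show that $\mathfrak M$ contributes
$$\big((2\tau\pm1/K)\,\mathfrak J(\nu/P^\theta)+o(1)\big)P^{s-\theta},\tag{3}$$
uniformly in $\nu$.

Van der Corput's test of order $j=\lceil\theta\rceil+1$ [GK, Theorem 2.9] gives
$$\sum_{X<x\le2X}e(\alpha x^\theta)\ll X(|\alpha|X^{\theta-j})^{1/(2^j-2)}+X(|\alpha|X^\theta)^{-1}.$$
Use this for $X\ge P^{1-1/(8\theta)}$, and use the trivial bound for smaller $X$. We obtain $\sigma=\sigma(\theta)>0$ such that
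$$\sup_{\mathfrak m}|f_i|\ll_KP^{1-\sigma}.\tag{4}$$

For an interval $\mathcal I\subseteq(X,2X]$, put
$$S_{\mathcal I}(t)=\frac1X\sum_{x\in\mathcal I}e\big(t(x/X)^\theta\big),\qquad S=S_{(X,2X]}.$$

**Lemma 1.** *Let $p>\theta$. Suppose that for each fixed $K$,*
$$\int_0^{KX^\theta}|S_{\mathcal I}(t)|^p\,dt\lessapprox1.\tag{5}$$
*It is enough to assume this either for $\mathcal I=(X,2X]$ and all large real $X$, or for all $\mathcal I$ and all large powers of two $X$. Then (1) holds for $s>p$.*

*Proof.* In either case $[1,P]$ splits into $O(\log P)$ such intervals and $O(1)$ further integers. Substituting $t=|\lambda_i\alpha|X^\theta$ gives $\int_{-K}^K|f_i|^p\ll P^{p-\theta+\epsilon}$. By Hölder's inequality and (4), the contribution of $\mathfrak m$ is $O(P^{s-\theta-\sigma(s-p)+\epsilon})$. Now use (3), and let $P$ and then $K$ tend to infinity. ∎

## 3. Decoupling and Theorem 1(a)

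Let $\Gamma$ be a smooth curve in $\mathbb R^r$, defined on a compact interval, with $\det(\Gamma',\dots,\Gamma^{(r)})\ne0$. For a fixed constant $C_0$, put
$$\Pi(u,\delta)=\Big\{\Gamma(u)+\sum_{j=1}^rc_j\Gamma^{(j)}(u):|c_j|\le C_0\delta^j\Big\}.$$
Let $q=r(r+1)$. We use the decoupling theorem of Bourgain, Demeter and Guth [BDG] in the form given in [GLYZ, Theorem 1.2 and §3]. If the points $u_i$ are $\delta$-separated and $G_i$ has Fourier support in $\Pi(u_i,\delta)$, then
$$\Big\|\sum G_i\Big\|_q\ll_\epsilon\delta^{-\epsilon}\Big(\sum\|G_i\|_q^2\Big)^{1/2}.$$
The constant is uniform over compact families of curves.

Suppose that $1\le M\le X$. For each integer $x$ with $x/X$ in the domain of $\Gamma$, let $F_x$ have Fourier support in $\Pi(x/X,M/X)$. Group the $x$ into blocks of length $M$, and apply decoupling and Hölder's inequality. This gives
$$\Big\|\frac1X\sum_xF_x\Big\|_q^q\lessapprox\Big(\frac MX\Big)^{q/2}\frac1X\sum_x\|F_x\|_q^q.\tag{6}$$

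We may first multiply all the $F_x$ by a Schwartz function with Fourier support in the ball of radius $(M/X)^r$ about $0$, since this only enlarges $C_0$. Thus (6) also holds with rapidly decaying weights adapted to intervals of length at least $(X/M)^r$. Letting that length tend to infinity, we may integrate over a period in any variable in which all the $F_x$ are periodic.

We also need local constancy. On $\mathbb T^D$, let $\mathcal P_L$ denote the trigonometric polynomials of degree $O(L^j)$ in the $j$th variable. An *$L$-box* is a product of arcs of lengths $L^{-1},\dots,L^{-D}$. Put
$$\|\Psi\|_{p,L}^p=L^{D(D+1)/2}\int_{\mathbb T^D}|\Psi|^p.$$

Let $\mathcal K_L$ have Fourier coefficients $\prod_j\psi(h_j/L^j)$, where $\psi\in C_c^\infty(\mathbb R)$ equals $1$ on a sufficiently large interval about $0$. Then $\Psi=\Psi*\mathcal K_L$ for $\Psi\in\mathcal P_L$, and for every $N$,
$$|\mathcal K_L(\beta)|\ll_N\prod_jL^j(1+L^j\|\beta_j\|)^{-N}.$$
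Hence $|\Psi|^p\ll|\Psi|^p*|\mathcal K_L|$ for $p\ge1$. For every positive measure $\mu$ it follows that
$$\int|\Psi|^p\,d\mu\ll\sup_{L\text{-boxes }Q}\mu(Q)\,\|\Psi\|_{p,L}^p,\qquad\text{and in particular}\quad\|\Psi\|_\infty\ll\|\Psi\|_{p,L}.\tag{7}$$

The next lemma adapts Bourgain's proof of a Hua-type inequality [B].

**Lemma 2.** *Let $1\le J\le r$ and $q=r(r+1)$. Let $Q\subset\mathbb R^J$ be any cube of side $X^r$. Writing $u=x/X$, we have*
$$\frac1{|Q|}\int_Q\Big|\frac1X\sum_{X<x\le2X}e\Big(\sum_{j=0}^{J-1}t_ju^\theta\log^ju\Big)\Big|^q\,d\mathbf t\lessapprox X^{-Jr+J(J-1)/2},$$
*uniformly for $\theta$ in compact subsets of $(2,\infty)\setminus\mathbb Z$.*

*Proof.* Consider
$$\Gamma(u)=(u,\dots,u^{r-J},\,u^\theta,\,u^\theta\log u,\dots,u^\theta\log^{J-1}u),\qquad1\le u\le2.$$
Its components, together with $1$, form a fundamental system for an Euler differential equation of order $r+1$. Their Wronskian, which equals $\det(\Gamma',\dots,\Gamma^{(r)})$, therefore never vanishes.

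Add $b_1x+\dots+b_{r-J}x^{r-J}$ to the phase. By (7), the integrand at $b=0$ is at most $O(X^{(r-J)(r-J+1)/2})$ times its mean over $b\in\mathbb T^{r-J}$. Now apply (6) with $M=1$, in the variables $X^ib_i$ and $t_j$. The mean over $b$ and $\mathbf t$ is $\lessapprox X^{-r(r+1)/2}$. Multiplying the two factors gives the result. ∎

Taking $J=1$ gives
$$\int_0^T|S(t)|^{r(r+1)}\,dt\lessapprox1+TX^{-r}.\tag{8}$$
With $r=\lceil\theta\rceil$, this and Lemma 1 prove **Theorem 1(a)**.

## 4. Proof of Theorem 1(b)

**Proposition 3.** *There are absolute constants $n_0$ and $C_1$ with the following property. Let $n\ge n_0$ be an integer, let $0\le\eta\le1$, and put $a=n-\eta$ and $T=X^a$. Then, uniformly in $\eta$,*
$$\int_T^{2T}|S(t)|^p\,dt\lessapprox1\qquad\text{for }p\ge a^2-a+C_1\sqrt a.$$

This implies Theorem 1(b). For $t\le X^{n_0}$, use (8) with $r=n_0$. Split the rest of $[0,KX^\theta]$ dyadically. For large $X$ each piece has $a\le\theta+1/\theta$. Since $S\ll1$, estimate (5) holds with $p=\theta^2-\theta+C\sqrt\theta-1$ when $C$ is large enough, and Lemma 1 applies.

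The plan is to gain almost a factor of $X$ from translations in $x$, and then to interpolate with (8). This follows the strategy for integer degree in [W1, B, W2]. Reduction to short intervals appears in [AZ, P, Bh], and the use of two consecutive derivatives to locate $x$ comes from Heath-Brown [HB].

The new step is to prove two bounds for a single linear operator. One has a low exponent and no gain. The other has a high exponent and gains $X$. The exponent we need is much nearer the second, so interpolation retains almost all of the gain.

### 4.1. The operator

Put
$$w=\lceil\sqrt n\rceil,\quad r=n-w,\quad D=n+3,\quad q=r(r+1),\quad q'=D(D+1),$$
$$M=\lceil X^{1/r}\rceil,\qquad H=\lceil X^{3/n}\rceil.$$
Since $n$ is large, we have $M\le H$ and $r\le n-2$.

Let $\phi_t(x)=t(x/X)^\theta$, and define $\beta(t,x)\in\mathbb R^D$ by
$$\beta_j(t,x)=\frac{\phi_t^{(j)}(x)}{j!}=\binom\theta j\,t\,x^{\theta-j}X^{-\theta}\qquad(1\le j\le D).$$
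The binomial coefficients are non-zero because $\theta\notin\mathbb Z$. For a function $\Psi$ on $\mathbb T^D$, define
$$A\Psi(t)=\frac1X\sum_{X<x\le2X}e(\phi_t(x))\,\Psi(\beta(t,x)).$$

For $\beta\in\mathbb T^D$ and $y\in\mathbb Z$, write
$$R_\beta(y)=\sum_{j=1}^D\beta_jy^j,\qquad\beta^{[y]}=\big(R_\beta^{(j)}(y)/j!\big)_{1\le j\le D}.$$
The map $\beta\mapsto\beta^{[y]}$ is given by a unipotent integer matrix, so it preserves Haar measure.

**Lemma 4.** *We have*
$$\int_T^{2T}|A\Psi|^q\,dt\lessapprox\|\Psi\|_{q,M}^q\qquad(\Psi\in\mathcal P_M),\tag{9}$$
$$\int_T^{2T}|A\Psi|^{q'}dt\lessapprox X^{-1}\|\Psi\|_{q',H}^{q'}\qquad(\Psi\in\mathcal P_H).\tag{10}$$

*Proof.* Let $L\in\{M,H\}$ and $\Psi\in\mathcal P_L$. Regard $b\in\mathbb T^{r-1}$ as a point of $\mathbb T^D$ by appending zeros, and put
$$F_x(b,t)=e\big(\phi_t(x)+R_b(x)\big)\,\Psi\big(\beta(t,x)+b^{[x]}\big).$$
Let $\Gamma(u)=(u,\dots,u^{r-1},u^\theta)$ and $u=x/X$. In the variables $(Xb_1,\dots,X^{r-1}b_{r-1},t)$, the frequencies of $F_x$ have the form
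$$\Gamma(u)+\sum_{j=1}^D\frac{h_j}{j!\,X^j}\Gamma^{(j)}(u),\qquad h_j=O(L^j).$$
The terms with $j>r$ are $O((L/X)^r)$. So these frequencies lie in $\Pi(u,L/X)$.

The function $X^{-1}\sum_xF_x$ has degree $O(X^i)$ in $b_i$, and it equals $A\Psi(t)$ at $b=0$. Apply (7) in $b$, at a cost of $X^{r(r-1)/2}$. Then apply (6) on $t$-intervals of length $(X/L)^r\le T/X$ covering $[T,2T]$. The total mass of the weights outside $[T/2,3T]$ is $O(X^{-N})$ for every $N$. After the substitution $b\mapsto b^{[x]}$ and a translation in $b$, we obtain
$$\int_T^{2T}|A\Psi|^q\,dt\lessapprox X^{-r}L^{q/2}\int|\Psi|^q\,d\mu+X^{-1}\|\Psi\|_\infty^q.\tag{11}$$
Here $\mu$ is the measure on $\mathbb T^D$ defined by
$$\int G\,d\mu=\frac1X\sum_{X<x\le2X}\int_{T/2}^{3T}\int_{\mathbb T^{r-1}}G\big(b,\beta_r(t,x),\dots,\beta_D(t,x)\big)\,db\,dt.$$

We estimate $\mu(Q)$ for an $L$-box $Q=\prod Q_j$. Fix $x$, and let $r\le j\le n$. The function $\beta_j$ is linear in $t$, with slope of size $\asymp X^{-j}$. Suppose that $t$ is confined to $O(1)$ intervals of length $O(X^j)$. Then the condition $\beta_j\in Q_j\pmod1$ confines it to $O(1)$ intervals of length $O((X/L)^j)$. This length is $O(X^{j-1})$, because $L^j\ge X$.

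Start at $j=n$, using $T\le X^n$, and descend to $j=r$. The admissible $t$ have measure $O((X/L)^r)$. Hence
$$\mu(Q)\ll L^{-r(r-1)/2}(X/L)^r=X^rL^{-q/2}.\tag{12}$$
Together with (7) and (11), this proves (9).

When $L=H$, only $O(1)$ values of $x$ contribute to $\mu(Q)$. To see this, note that for $T/2\le t\le3T$,
$$X^{-2}\ll|\beta_n|,\ |\beta_{n+1}|\ll1.$$
The box confines each of these two real numbers to $O(1)$ intervals of length at most $H^{-n}\le X^{-3}$. So the ratio
$$\beta_n/\beta_{n+1}=(n+1)x/(\theta-n)$$
is determined up to $O(1)$ choices and a relative error $O(1/X)$. This leaves $O(1)$ integers $x$.

Thus (12) improves by a factor $X^{-1}$, which proves (10) with $q$ in place of $q'$. The operator $G\mapsto A(G*\mathcal K_H)$ is bounded on $L^\infty$, so the Riesz–Thorin theorem gives (10). ∎

### 4.2. Transferring the gain to the shorter scale

For $L\in\{M,H\}$, define
$$B_L\Psi(\beta)=\frac1L\sum_{y=1}^Le(R_\beta(y))\,\Psi(\beta^{[y]}).$$
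We claim that for $\Psi\in\mathcal P_M$ and $T\le t\le2T$,
$$A\Psi(t)=A(B_L\Psi)(t)+O(X^{-1/2}\|\Psi\|_\infty).\tag{13}$$

Put $\Delta=T(H/X)^{D+1}$, so that $\Delta\ll X^{-1+12/n}\le X^{-1/2}$. For $1\le y\le H$, Taylor's theorem gives
$$\phi_t(x+y)=\phi_t(x)+R_{\beta(t,x)}(y)+O(\Delta),$$
$$\beta_j(t,x+y)=\big(\beta(t,x)^{[y]}\big)_j+O(\Delta H^{-j}).$$
Bernstein's inequality gives $\|\partial_j\Psi\|_\infty\ll M^j\|\Psi\|_\infty$. Finally, replacing $x$ by $x+y$ in the summand of $A\Psi$ changes $A\Psi$ by $O(HX^{-1}\|\Psi\|_\infty)$. Averaging over $y$ proves (13).

**Lemma 5.** *For $\Psi\in\mathcal P_M$,*
$$\int_T^{2T}|A\Psi|^{q'}dt\lessapprox X^{-1}\|\Psi\|_{q',M}^{q'}.\tag{14}$$

*Proof.* In the variables $H^j\beta_j$, the $y$th summand of $B_H\Psi$ has its frequencies in $\Pi(y/H,M/H)$, taken for the curve $(u,u^2,\dots,u^D)$ on $[0,1]$. In particular $B_H\Psi\in\mathcal P_H$. By (6) in dimension $D$,
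$$\int_{\mathbb T^D}|B_H\Psi|^{q'}\lessapprox(M/H)^{D(D+1)/2}\int_{\mathbb T^D}|\Psi|^{q'}.$$
In other words, $\|B_H\Psi\|_{q',H}\lessapprox\|\Psi\|_{q',M}$.

Now apply (13) and (10). The error in (13) contributes $O(TX^{-q'/2}\|\Psi\|_\infty^{q'})$, which is acceptable by (7). ∎

Apply Riesz–Thorin to $G\mapsto A(G*\mathcal K_M)$, using (9) and (14). For $q\le p\le q'$ and every $G\in L^p(\mathbb T^D)$, we obtain
$$\int_T^{2T}|A(G*\mathcal K_M)|^p\,dt\lessapprox X^{-(p-q)/(q'-q)}\|G\|_{p,M}^p.\tag{15}$$

### 4.3. Proof of Proposition 3

We use the following theorem of Jeong and Oh [JO, Theorem 1.1]. Let $n\ge4$, $p\ge2$, $0\le\zeta\le n$ and $|a_y|\le1$, and let $U$ be an interval of length $M^{-\zeta}$. Then
$$\int_{[0,1]^{n-1}\times U}\Big|\sum_{y=1}^Ma_ye(\beta_1y+\dots+\beta_ny^n)\Big|^pd\beta\ll_\epsilon M^\epsilon\big(M^{p/2-\zeta}+M^{p-n(n+1)/2}\big).\tag{16}$$
Uniformity in $\zeta$, and in bounded $p$, follows by rounding these parameters to a fine finite grid. We take
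$$\zeta=\eta r,\qquad p_1=n(n+1)-2\eta r.$$
At $p=p_1$ the two terms in (16) are equal. Also $q<p_1<q'$.

Let $W(\beta)=M^{-1}\sum_{y=1}^Me(R_\beta(y))$. Since $S=A1$ and $W=B_M1$, (13) gives $S=AW+O(X^{-1/2})$.

Fix a small $\epsilon>0$. Let $G$ equal $W$ on the set where
$$\|\beta_j\|\le X^\epsilon(TX^{-j}+M^{-j})\qquad(n\le j\le D),$$
and let $G=0$ elsewhere. We have $W=W*\mathcal K_M$ and $\beta_j(t,x)\ll TX^{-j}$. The decay of $\mathcal K_M$ therefore gives $G*\mathcal K_M=W+O(X^{-1})$ at every point $\beta(t,x)$ with $T\le t\le 2T$. Thus
$$S=A(G*\mathcal K_M)+O(X^{-1/2})\quad\text{on }[T,2T].\tag{17}$$

To estimate the norm of $G$, fix $\beta_{n+1},\dots,\beta_D$ and absorb them into the coefficients $a_y$. On the support of $G$, the variable $\beta_n$ lies in $O(X^\epsilon)$ intervals of length $M^{-\zeta}\asymp X^{-\eta}$. So (16) gives
$$\|G\|_{p_1,M}^{p_1}\ll X^{5\epsilon}\prod_{j=n+1}^{n+3}\big(1+T(M/X)^j\big)\ll X^{(w+1)/r+5\epsilon}.$$
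In the last step we used $T(M/X)^j\ll X^{n-j+j/r}$. This exponent equals $(w+1)/r$ for $j=n+1$, and it is negative for $j=n+2$ and $j=n+3$.

Since $\epsilon$ is arbitrary, (15) and (17) give
$$\int_T^{2T}|S|^{p_1}dt\lessapprox X^{-g},\qquad g=1-\frac{q'-p_1}{q'-q}-\frac{w+1}r.\tag{18}$$
Here $q'-p_1\le8n+12$ and $q'-q\asymp n^{3/2}$. Hence $g=1-O(n^{-1/2})$, and in particular $g>0$.

On the other hand, (8) gives $\int_T^{2T}|S|^q\lessapprox X^{w-\eta}$. By Hölder's inequality, $\int_T^{2T}|S|^{p_2}\lessapprox1$ for
$$p_2=p_1-\frac g{g+w-\eta}\,(p_1-q).$$
Since $p_1-q=2nw+O(n)$, the subtracted term is $2n+O(\sqrt n)$. Therefore
$$p_2=n^2-n-2\eta n+O(\sqrt n)=a^2-a+O(\sqrt a).$$
This proves Proposition 3, and with it **Theorem 1(b)**. ∎

*Remark.* The case $\zeta=0$ of (16) is due to [BDG]. Using only that case, with $p_1=n(n+1)$, gives $p_2=n^2-n+O(\sqrt n)$. This is the version without [JO] mentioned in the introduction.

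## 5. Varying the exponent

We now regard each sum of powers as a plane curve parametrised by $\theta$, and we bound the overlap of these curves. The use of Kakeya estimates for curves to control a one-parameter family of projections goes back to Käenmäki, Orponen and Venieri [KOV].

Let $d\ge2$ be an integer. For the rest of the paper put $p=d/(d-1)$. Identify $c\in\mathbb R^d$ with the polynomial $c(z)=\sum_{j=0}^{d-1}c_jz^j/j!$.

We need Zahl's theorem [Z, Theorem 1.11] for polynomials of degree less than $d$. Let $\mathcal F$ be a $\delta$-separated subset of a fixed bounded set in $\mathbb R^d$. Suppose that every ball of radius $\rho\ge\delta$ contains $O(\rho/\delta)$ points of $\mathcal F$. Then, for any fixed $C_2$,
$$\int_0^1\!\int_{\mathbb R}\big(\#\{c\in\mathcal F:|c(z)-y|\le C_2\delta\}\big)^p\,dy\,dz\ll_\epsilon\delta^{1-\epsilon}\,\#\mathcal F.\tag{19}$$
Zahl normalises the constants to be $1$. The form above follows by replacing $\delta$ with a small multiple of itself and using $O(1)$ vertical translates.

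Fix $\kappa>0$, an integer $m\ge 1$, coefficients $\lambda_1,\dots,\lambda_m$, and a compact interval $I\subset(2,\infty)\setminus\mathbb Z$. Let $\delta$ be a fixed negative power of $X$, and put $\ell=\delta^{1/d}$. For a set $\mathcal X$ of integer points in $[\kappa X,2X]^m$, define
$$Y_{\mathbf x}(\theta)=\sum_{i=1}^m\lambda_i(x_i/X)^\theta,\qquad Z_\theta(y)=\frac{\#\{\mathbf x\in\mathcal X:|Y_{\mathbf x}(\theta)-y|\le\delta\}}{\delta X^m}.$$

**Lemma 6.** *Let $E=E(X)\ge1$. Suppose that, uniformly for $\theta_0\in I$ and $\delta\le\rho\le1$, the number of pairs $\mathbf x,\mathbf x'\in\mathcal X$ satisfying*
$$|Y_{\mathbf x}^{(j)}(\theta_0)-Y_{\mathbf x'}^{(j)}(\theta_0)|\le\rho\,\ell^{-j}\qquad(0\le j<d)\tag{20}$$
*is $\lessapprox E\rho X^{2m}$. Then for almost every $\theta\in I$, as $X$ runs through powers of two,*
$$\|Z_\theta\|_p^p\lessapprox E^{p-1}.$$

*Proof.* By Markov's inequality and the Borel–Cantelli lemma, it suffices to prove $\int_I\|Z_\theta\|_p^p\,d\theta\lessapprox E^{p-1}$. Covering $I$ by $O(1/\ell)$ intervals of length $\ell$ reduces this to
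$$\int_0^1\|Z_{\theta_0+\ell z}\|_p^p\,dz\lessapprox E^{p-1}\qquad(\theta_0\in I).\tag{21}$$

Put $c_{\mathbf x}=(\ell^jY_{\mathbf x}^{(j)}(\theta_0))_{0\le j<d}$. These points lie in a bounded set, and Taylor's theorem gives
$$Y_{\mathbf x}(\theta_0+\ell z)=c_{\mathbf x}(z)+O(\delta)\qquad(0\le z\le 1).$$
Let $\mu$ place mass $X^{-m}$ at each $c_{\mathbf x}$. Its total mass is $O(1)$.

Take nested grids of cubes with sides $\rho=2^i\delta\le1$, where $i\ge0$. For each such $\rho$, the hypothesis gives $\sum_Q\mu(Q)^2\lessapprox E\rho$, the sum being over the grid cubes of side $\rho$. Define
$$\omega(c)=\max\Big(1,\ \max_{Q\ni c}\frac{\mu(Q)}{\operatorname{side}(Q)}\Big).$$
Then $\int\omega\,d\mu\lessapprox E$.

Split $\mu$ into $O(\log X)$ pieces $\mu_V$ by restricting to the sets $V\le\omega<2V$, where $V$ is a power of two. For every grid cube $Q$ we then have
$$\mu_V(Q)\le2V\operatorname{side}(Q),\qquad\text{and also}\qquad\mu_V(\mathbb R^d)\lessapprox\min(1,E/V).\tag{22}$$

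We next express $\mu_V$, at scale $\delta$, as an average over sets to which (19) applies. List the $\delta$-cubes of positive mass so that those inside any one grid cube are consecutive. Assign to them consecutive half-open intervals of $\mathbb R$, of lengths $\mu_V(Q)/(2V\delta)\le1$. For $v\in[0,1)$, let $\mathcal F_v$ consist of the centres of the cubes whose intervals meet $v+\mathbb Z$.

For uniformly random $v$, the cube $Q$ is selected with probability $\mu_V(Q)/(2V\delta)$. By (22), a grid cube of side $\rho$ contains at most $1+\rho/\delta$ points of $\mathcal F_v$. So (19) applies to every $\mathcal F_v$.

For a suitable $C_2$, the contribution of $\mu_V$ to $Z_{\theta_0+\ell z}(y)$ is at most
$$2V\int_0^1\#\{c\in\mathcal F_v:|c(z)-y|\le C_2\delta\}\,dv.$$
By Jensen's inequality and (19), the integral of its $p$th power over $y$ and $z$ is
$$\lessapprox V^p\delta\int_0^1\#\mathcal F_v\,dv\ll V^{p-1}\mu_V(\mathbb R^d)\lessapprox E^{p-1}.$$
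The last step uses (22) and $0<p-1\le1$. Summing over $V$ by Minkowski's inequality proves (21). ∎

## 6. Proof of Theorem 2

Put $m=r(r+1)/2$ and $\xi=r-d/2$. We apply Lemma 6 with all coefficients equal to $1$, and with
$$\mathcal X=(X,2X]^m\cap\mathbb Z^m,\qquad\delta=X^{-d\xi},\qquad\ell=X^{-\xi},\qquad E=1.$$

To check its hypothesis, write $\rho=X^{-a}$ with $0\le a\le d\xi$. Let $J\ge1$ be the least integer for which
$$b:=a-(J-1)\xi\le r.$$
Since $\xi\le r$, we have $J\le d\le r$.

The right side of (20) is at most $X^{-r}$ for $j<J-1$, and it equals $X^{-b}$ for $j=J-1$. So the vector of the first $J$ differences in (20) lies in a union of $O(X^{r-b})$ cubes of side $X^{-r}$.

Majorise the indicator of each cube by a function whose Fourier transform is $O(X^{-Jr})$ and is supported in $[-X^r,X^r]^J$. We have
$$Y_{\mathbf x}^{(j)}(\theta_0)=\sum_iu_i^{\theta_0}\log^ju_i,\qquad u_i=x_i/X,$$
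and $2m=r(r+1)$. Lemma 2 therefore shows that each cube accounts for $\lessapprox X^{2m-Jr+J(J-1)/2}$ pairs. Finally,
$$r-b-Jr+\tfrac12J(J-1)=-b-(J-1)(r-J/2)\le-b-(J-1)\xi=-a.$$
So there are $\lessapprox\rho X^{2m}$ pairs in all, as required.

It follows that $\|Z_\theta\|_p\lessapprox1$ along powers of two, for almost every $\theta\in I$. Let $\mathcal E$ be the union of $\mathbb Z$ and the exceptional sets, over all $d$ and $r$ and over countably many intervals $I$ covering $(2,\infty)\setminus\mathbb Z$.

Fix $\theta\notin\mathcal E$ with $2<\theta<d\xi$, and let $\mathcal I\subseteq(X,2X]$ be an interval. Define $\widetilde Z$ in the same way as $Z_\theta$, but using only the tuples in $\mathcal I^m$. Then $0\le\widetilde Z\le Z_\theta$. The Fourier transform of $\widetilde Z$ has modulus
$$|S_{\mathcal I}(t)|^m\,\Big|\frac{\sin2\pi t\delta}{\pi t\delta}\Big|\gg|S_{\mathcal I}(t)|^m\qquad\Big(|t|\le\frac1{4\delta}\Big).$$
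The exponent conjugate to $p$ is $d$. So the Hausdorff–Young inequality gives
$$\int_0^{1/(4\delta)}|S_{\mathcal I}(t)|^{md}\,dt\ll\|Z_\theta\|_p^d\lessapprox1.$$
Since $\theta<d\xi$, this range contains $[0,KX^\theta]$ for large $X$. Lemma 1 now gives (1) for $s>md$, for all coefficients and all $\tau$. ∎

## 7. Proof of Theorem 3

Since only a lower bound is required, we may discard a small proportion of the tuples.

**Step 1: applying Lemma 6.** Fix a small rational $\kappa>0$, an integer $d\ge k$, and a compact interval $I\subset(k-1,k)$. Take $m=k$, the coefficients $\lambda_1,\dots,\lambda_k$, and $\delta=X^{-k}$. Let $\mathcal X$ consist of the integer points in $[\kappa X,X]^k$ whose coordinates are pairwise at least $\kappa X$ apart.

The map $\mathbf u\mapsto(\sum_i\lambda_iu_i^\theta\log^ju_i)_{0\le j<k}$ has Jacobian
$$\pm\,\theta^k\prod_i\lambda_iu_i^{\theta-1}\prod_{i<j}(\log u_j-\log u_i).$$
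This does not vanish on the compact region where $\kappa\le u_i\le1$ and $|u_i-u_j|\ge\kappa$ for $i\ne j$. That region is therefore covered by $O(1)$ pieces on which the map is bi-Lipschitz, uniformly for $\theta\in I$.

Hence, for each $\mathbf x$, the number of $\mathbf x'$ satisfying (20) is
$$\ll X^k\min\{1,(\rho\ell^{-k}+X^{-1})^k\}\ll X^k\rho\,\ell^{-k}.$$
So Lemma 6 applies with $E=\ell^{-k}=X^{k^2/d}$. The same is true for the coefficients $\lambda_{k+1},\dots,\lambda_{2k}$.

Fix $\theta$ outside the resulting null sets, for all $\kappa$ and $d$ and for countably many $I$ covering $(k-1,k)$. Then choose $d\ge k$ with $d>2k^2/\sigma$, where $\sigma$ is as in (4).

**Step 2: discarding tuples.** Let $X$ be the power of two with $X/2<P\le X$. Let $n_i$ count the $\mathbf x\in\mathcal X$ with $Y_{\mathbf x}(\theta)\in[i\delta,(i+1)\delta)$. Since $\delta X^k=1$, we have $Z_\theta\ge n_i$ on that interval. Therefore
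$$\sum_{n_i>E^2}n_i\le E^{-2(p-1)}\sum_in_i^p\le E^{-2(p-1)}X^k\|Z_\theta\|_p^p\lessapprox X^kE^{-(p-1)}.$$
This is $o(X^k)$, because $E$ is a fixed positive power of $X$.

Discard the tuples counted by this sum, and let $\mathcal G$ be the set of remaining points of $\mathcal X$ in $[1,P]^k$. For large $P$, the set $\mathcal G$ omits $O_k(\kappa P^k)$ of the integer points of $[1,P]^k$.

Each unit interval contains $\sum_{i\le k}\lambda_ix_i^\theta$ for only $O(E^2P^{k-\theta})$ tuples $\mathbf x\in\mathcal G$. Put
$$F_1(\alpha)=\sum_{\mathbf x\in\mathcal G}e\Big(\alpha\sum_{i\le k}\lambda_ix_i^\theta\Big).$$
Majorising $1_{[-K,K]}$ by a function with compactly supported Fourier transform, we obtain
$$\int_{-K}^K|F_1|^2\,d\alpha\ll_KE^2P^{2k-\theta}.\tag{23}$$
Construct $F_2$ in the same way from $\lambda_{k+1},\dots,\lambda_{2k}$. Counting only solutions made from retained tuples gives
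$$N(P;\nu)\ge\int F_1F_2\,f_{2k+1}\cdots f_s\,e(-\alpha\nu)\,\widehat{\chi^-}(\alpha)\,d\alpha.\tag{24}$$

**Step 3: the minor arcs.** Since $s\ge2k+1$, we can combine (4), (23) and the Cauchy–Schwarz inequality. The contribution of $\mathfrak m$ to (24) is $O(E^2P^{s-\theta-\sigma})$. By the choice of $d$, this is $o(P^{s-\theta})$.

**Step 4: the major arc.** The difference $\Delta_1=f_1\cdots f_k-F_1$ is the exponential sum over the omitted tuples. Let
$$\Lambda(\alpha)=\max\big(0,\,1-\tfrac12|\alpha|P^{\theta-1/4}\big).$$
Its Fourier transform is non-negative. Expanding the sums, and then using (2) with $k>\theta$, we get
$$\int_{\mathfrak M}|\Delta_1|^2\le2\int\Lambda|\Delta_1|^2\le2\int\Lambda\,\Delta_1\,\overline{f_1\cdots f_k}\ll\kappa P^k\int_{2\mathfrak M}|f_1\cdots f_k|\ll\kappa P^{2k-\theta}.$$
The same bound holds for the second group of variables.

By the Cauchy–Schwarz inequality and (2), replacing $F_1F_2$ by $f_1\cdots f_{2k}$ on $\mathfrak M$ changes (24) by $O(\kappa^{1/2}P^{s-\theta})$. The implied constant is independent of $\kappa$, $K$ and $\nu$. Now (3) gives
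$$N(P;\nu)\ge\big(2\tau\,\mathfrak J(\nu/P^\theta)-O(K^{-1}+\kappa^{1/2})-o(1)\big)P^{s-\theta}.$$
Letting $P\to\infty$, and then $K\to\infty$ and $\kappa\to0$, completes the proof. ∎
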